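\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\def\Xint#1{\mathchoice{\XXint\displaystyle\textstyle{#1}}%
 {\XXint\textstyle\scriptstyle{#1}}{\XXint\scriptstyle\scriptscriptstyle{#1}}%
 {\XXint\scriptscriptstyle\scriptscriptstyle{#1}}\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}\vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\vint{\Xint-}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
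\newcommand{\La}{\Lambda}
\newcommand{\clXeps}{\overline{X}_\eps}
\newcommand{\Bh}{\widehat{B}}

\begin{document}

\title{Doubling and Poincar\'e inequalities under uniformization:\\
a short proof using shadows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small
{\bf Abstract}.
Bj\"orn, Bj\"orn and Shanmugalingam proved that uniformizing a Gromov
hyperbolic space, and damping its measure exponentially, turns a uniformly
local doubling property and a uniformly local $p$-Poincar\'e inequality into
global ones. We give a short proof in which both conclusions come from one
estimate for the measure of shadows. A large ball lies in a single shadow,
which gives doubling. The Poincar\'e inequality follows by summing along
geodesics and changing the order of integration. The proof does not need
rough starlikeness, and it lowers the factor $\frac{17}{3}$ in the condition
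on the damping exponent to $\frac{12}{5}$.

\bigskip\noindent
\emph{Key words and phrases}: doubling measure, Gromov hyperbolic space,
Poincar\'e inequality, shadow, uniformization.
}

\section{Introduction}

The uniformization of Bonk--Heinonen--Koskela~\cite{BHK} deforms a Gromov
hyperbolic space $(X,d)$ into a bounded space $X_\eps=(X,d_\eps)$, in the way
that the hyperbolic plane is deformed into a disk.
Bj\"orn--Bj\"orn--Shanmugalingam~\cite{BBS} added a matching deformation of
measures. For a base point $z_0\in X$, a measure $\mu$ on $X$ and
$\eps,\be>0$, the new metric and measure are
\[
d_\eps(x,y)=\inf_\ga\int_\ga e^{-\eps d(\cdot,z_0)}\,ds
\quad\text{and}\quad
d\mu_\be=e^{-\be d(\cdot,z_0)}\,d\mu,
\]
where $\ga$ runs through the rectifiable curves from $x$ to $y$. On the
completion $\clXeps$ one sets $\mu_\be(A)=\mu_\be(A\cap X)$.

The purpose of this paper is to give a simple proof of the following
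theorem. The number $\eps_0(\de)$ is the constant from~\cite{BHK}, see
Theorem~\ref{thm-GH}, and the other notions are defined in the sections where
they are first used.

\begin{thm}\label{thm-main}
Let $X$ be a locally compact Gromov $\de$-hyperbolic space, and let $\mu$ be
doubling with constant $C_d$ for balls in $X$ of radii at most $R_0$.
Suppose that
\[
0<\eps\le\eps_0(\de)
\quad\text{and}\quad
\be>\be_1:=\frac{12\log C_d}{5R_0}.
\]
\begin{enumerate}
\item The measure $\mu_\be$ is globally doubling on $X_\eps$ and on $\clXeps$.
\item Let $1\le p<\infty$. A $p$-Poincar\'e inequality for $\mu$ on balls of
radii at most $R_0$ implies a global $p$-Poincar\'e inequality for $\mu_\be$
on $X_\eps$ and on $\clXeps$.
\end{enumerate}
The resulting constants depend only on $\de$, $\eps$, $\be$, $C_d$, $R_0$
and, in \textup{(b)}, on the constants in the assumed Poincar\'e inequality.
\end{thm}

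This contains the main result of~\cite[Theorem~1.1]{BBS}, where $X$ is also
required to be roughly starlike and $\be>17(\log C_d)/3R_0$.

The proof in~\cite{BBS} treats $X_\eps$ as a uniform domain. Doubling is
obtained from estimates for the distance to the boundary, a corkscrew
condition and coverings of boundary layers. The Poincar\'e inequality comes
from a local-to-global theorem for uniform spaces
\cite[Proposition~6.3]{BBS}. That theorem uses infinite chains of Whitney
type balls, Lebesgue points, a weak type estimate proved with the
$5$-covering lemma, and a passage from weak to strong type.
Butler~\cite{Butler} adapted these proofs to uniformizations by Busemann
functions, again for roughly starlike spaces. We know of no other proof.

None of these tools is needed below. We work in $X$ and estimate the measure
of the \emph{shadow} of a point $w$, the set of points that can be reached
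from $z_0$ through $w$ with a bounded detour. Its $\mu_\be$-measure is at most
a constant times that of $B(w,R_0)$, see Corollary~\ref{cor-shadow}. This
gives~(a), because the double of a large ball in $X_\eps$ lies in the shadow
of a point well inside the ball. For~(b), we bound $|u(x)-u(y)|$ by the local
oscillations of $u$ along a geodesic from $x$ to $y$ and integrate over $x$
and $y$. As triangles are thin, the geodesic can pass near $w$ only if $x$ or
$y$ is in the shadow of $w$, so the same estimate applies.

The only result we quote is the Gehring--Hayman theorem from~\cite{BHK}. It
involves no measures, it is the theorem that defines $\eps_0(\de)$, and it
also underlies the proofs in~\cite{BBS} and~\cite{Butler}.
Remark~\ref{rmk-GH} shows how to avoid it when $\eps\de\le\log2$.

The ingredients have a history. Bounding a Poincar\'e constant by the
mass of the paths through each point is the canonical path method of
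Jerrum--Sinclair~\cite{JS} and Diaconis--Stroock~\cite{DS}. Similar
interchanges of summation along chains occur in Jerison~\cite{Jer} and
Smith--Stegenga~\cite{SS}, and measure estimates for shadows go back to
Sullivan~\cite{Sul}. Closest to our proof of~(b) are two arguments on graphs.
L\'opez-Garc\'ia--Rodriguez~\cite{LR} deduce a Poincar\'e inequality on a
whole weighted graph from a shadow condition on a spanning tree.
Mc~Court--Santagati--Vallarino~\cite{MSV} sum along geodesics in certain
hyperbolic graphs and obtain Poincar\'e inequalities on balls of the
undeformed metric. From~\cite{BBS} we keep the treatment of small balls and
the idea of comparing a large ball with one ball of fixed radius in $X$.

Section~\ref{sect-geom} contains the geometry and Section~\ref{sect-local}
the shadow estimate. Parts~(a) and~(b) of Theorem~\ref{thm-main} are proved
in Sections~\ref{sect-doubl} and~\ref{sect-PI}, respectively. We write
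$A\lesssim A'$ if $A\le CA'$, and $A\simeq A'$ if $A\lesssim A'\lesssim A$.
Here $C$ depends only on the data listed in Theorem~\ref{thm-main} and on
parameters which are said to be fixed.

\section{Gromov hyperbolic spaces and shadows}\label{sect-geom}

\emph{From here on, $X$ is a locally compact Gromov $\de$-hyperbolic space,
$z_0\in X$ and $0<\eps\le\eps_0(\de)$.}

\medskip

As in~\cite{BBS}, \emph{Gromov $\de$-hyperbolic} means that $X$ is complete,
unbounded and geodesic, and that each point on a side of a geodesic triangle
is within distance $\de$ of one of the other two sides. Geodesics $[x,y]$,
distances to sets and open balls $B(x,r)$ refer to $d$, while $B_\eps(x,r)$
is an open ball in $X_\eps$. For a ball $B$ in either metric, $\La B$ is the
concentric ball in the same metric with $\La$ times the radius. Put
$|x|=d(x,z_0)$ and $\rho_\alpha(x)=e^{-\alpha|x|}$ for $\alpha>0$.

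The triangle inequality gives
\begin{equation}\label{eq-Harnack}
e^{-\alpha d(x,y)}\le\frac{\rho_\alpha(y)}{\rho_\alpha(x)}\le e^{\alpha d(x,y)}.
\end{equation}
Integrating the lower bound along any curve from $x$ to $y$, and the upper
bound along $[x,y]$, we get
\begin{equation}\label{eq-deps}
\rho_\eps(x)\bigl(1-e^{-\eps d(x,y)}\bigr)\le\eps d_\eps(x,y)
\le\rho_\eps(x)\bigl(e^{\eps d(x,y)}-1\bigr).
\end{equation}
The left-hand side is at least $\rho_\eps(x)-\rho_\eps(y)$. Hence
\begin{equation}\label{eq-Lip}
|\rho_\eps(x)-\rho_\eps(y)|\le\eps d_\eps(x,y),
\quad\text{with equality if }y\in[z_0,x],
\end{equation}
where the equality is seen by integrating along $[z_0,x]$. In particular,
$d_\eps(x,z_0)<1/\eps$ for all $x\in X$. Since
$e^{\tau/2}-1\le\tau\le1-e^{-2\tau}$ for $0\le\tau\le\frac12$, it also follows
from \eqref{eq-deps} that
\begin{equation}\label{eq-balls}
B\biggl(x,\frac{r}{2\rho_\eps(x)}\biggr)\subset B_\eps(x,r)
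\subset B\biggl(x,\frac{2r}{\rho_\eps(x)}\biggr)
\quad\text{if }0<r\le\frac{\rho_\eps(x)}{2\eps}.
\end{equation}

\begin{thm}[Gehring--Hayman theorem, {\cite[Theorem~5.1]{BHK}}]\label{thm-GH}
There is $\eps_0(\de)>0$, depending only on $\de$, such that for
$0<\eps\le\eps_0(\de)$ every geodesic $[x,y]$ in $X$ satisfies
\[
\int_{[x,y]}\rho_\eps\,ds\le20\,d_\eps(x,y).
\]
\end{thm}

When $\de=0$, every curve from $x$ to $y$ covers $[x,y]$, and any value of
$\eps_0(0)$ is allowed.

Fix $c>0$, to be specified in Sections~\ref{sect-doubl} and~\ref{sect-PI}. We
call $B_\eps(x,r)$ \emph{small} if $r\le c\rho_\eps(x)$, and \emph{large}
otherwise.

\begin{lem}\label{lem-hull}
Let $B=B_\eps(x,r)$ be large, let $G$ be the union of all geodesics with both
end points in $B$, and put $G_t=\{w\in X:\dist(w,G)<t\}$. For fixed $t>0$
there is $\La$ with $1\le\La\lesssim1$ such that
\[
G_t\subset\La B\quad\text{and}\quad\rho_\eps\lesssim r\text{ on }\La B.
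\]
\end{lem}

\begin{proof}
By \eqref{eq-Lip}, $\rho_\eps\le(1/c+\eps\La)r$ on $\La B$ for every $\La$.
Theorem~\ref{thm-GH} shows that $G\subset21B$. If $v\in G$ and $d(v,w)<t$,
then \eqref{eq-deps} therefore gives
$d_\eps(v,w)\lesssim\rho_\eps(v)\lesssim r$.
\end{proof}

\begin{deff}
The \emph{shadow} of $w\in X$ with parameter $t\ge0$ is
\[
S(w,t)=\{y\in X:|w|+d(w,y)\le|y|+t\}.
\]
\end{deff}

Note that the condition $y\in S(w,t)$ defines a closed set of pairs $(w,y)$.

\begin{lem}\label{lem-thin}
If $\dist(w,[x,y])\le t$, then $S(w,2\de+2t)$ contains $x$ or $y$.
\end{lem}

\begin{proof}
There is $v\in[z_0,x]\cup[z_0,y]$ with $d(v,w)\le\de+t$. If, say,
$v\in[z_0,x]$, then
\[
|w|+d(w,x)\le|v|+d(v,x)+2\de+2t=|x|+2\de+2t.\qedhere
\]
\end{proof}

\begin{remark}\label{rmk-GH}
This remark is not needed later. Theorem~\ref{thm-GH} is used only to place
$G$ in a fixed multiple of $B$. If $\eps\de\le\log2$, this can instead be
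shown by bisection, in the manner of
Bridson--Haefliger~\cite[Proposition~III.H.1.6]{BH}.

Let $w\in[x,y]$, let $\ga$ be a rectifiable curve from $x$ to $y$, and put
$l=\eps\int_\ga\rho_\eps\,ds$. Repeated halving and thinness of triangles give
nested subcurves $\ga_n$ from $x_n$ to $y_n$ with
$\eps\int_{\ga_n}\rho_\eps\,ds=2^{-n}l$ and $\dist(w,[x_n,y_n])\le n\de$.
Take the first $n\ge0$ with $\rho_\eps(x_n)\ge2^{1-n}l$. Then
$e^{\eps d(x_n,y_n)}\le2$ by \eqref{eq-deps}, and so
$\rho_\eps(w)\le2^{n+1}\rho_\eps(x_n)$ by \eqref{eq-Harnack}. If $n\ge1$, then
\eqref{eq-Lip} gives
$\rho_\eps(x_n)\le\rho_\eps(x_{n-1})+2^{-n}l\le5\cdot2^{-n}l$. Thus
$\rho_\eps(w)\le\max\{2\rho_\eps(x),10\eps d_\eps(x,y)\}$, which is
$\lesssim r$ when $x,y\in B$. As $w$ is within distance $\de$ of $[z_0,x]$,
say, \eqref{eq-Harnack}--\eqref{eq-Lip} yield
$d_\eps(w,x)\lesssim\rho_\eps(w)\lesssim r$.
\end{remark}

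\section{Local doubling and the measure of shadows}\label{sect-local}

\emph{From here on, $\mu$ and $\be$ are as in Theorem~\ref{thm-main}. We put
$a=\frac14R_0$ and $V(x)=\mu(B(x,a))$.}

\medskip

The assumption on the Borel measure $\mu$ is that
$0<\mu(2B)\le C_d\mu(B)<\infty$ for all balls $B$ of radii at most $R_0$. A
measure is \emph{globally doubling} if such an inequality holds for all balls.

The next lemma is a variant of~\cite[Lemmas~3.4 and~3.5]{BBS}. We add up the
measures of the covering balls instead of counting them, which accounts for
the better exponent.

\begin{lem}\label{lem-growth}
For all $x\in X$ and $t>0$ we have $\mu(B(x,t))\le C_d^3e^{\be_1t}V(x)$.
\end{lem}

\begin{proof}
Let $s\ge0$ be such that $\mu(B(x,s+a))<\infty$. Choose a maximal set of
points $x_j$ in $\{y:d(x,y)\le s\}$ with mutual distances at least $2a$. The
balls $B(x_j,a)$ are disjoint subsets of $B(x,s+a)$ with positive measure, so
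there are at most countably many. Since $X$ is geodesic, the balls
$B(x_j,8a)$ cover $B(x,s+6a)$. Doubling three times gives
\[
\mu(B(x,s+6a))\le C_d^3\sum_j\mu(B(x_j,a))\le C_d^3\mu(B(x,s+a)).
\]
By induction, $\mu(B(x,a+5an))\le C_d^{3n}V(x)$ for $n=0,1,\ldots$\,. Now take
$n=\lceil t/5a\rceil$ and note that $C_d^3=e^{5a\be_1}$.
\end{proof}

\begin{cor}[Shadow estimate]\label{cor-shadow}
For fixed $t\ge0$ and all $w\in X$,
\[
\mu_\be(S(w,t))\lesssim\rho_\be(w)V(w).
\]
In particular, $X=S(z_0,0)$ has finite $\mu_\be$-measure.
\end{cor}

\begin{proof}
For $y\in S(w,t)$ we have
$\rho_\be(y)\le e^{\be t}\rho_\be(w)e^{-\be d(w,y)}$, and by
Lemma~\ref{lem-growth},
\[
\int_Xe^{-\be d(w,y)}\,d\mu(y)=\be\int_0^\infty e^{-\be s}\mu(B(w,s))\,ds
\le\frac{C_d^3\be}{\be-\be_1}V(w).\qedhere
\]
\end{proof}

We record two routine consequences of local doubling. For fixed $s,t>0$,
\begin{equation}\label{eq-local}
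\mu(B(y,s))\simeq V(x)\quad\text{and}\quad\rho_\be(y)\simeq\rho_\be(x)
\qquad\text{if }d(x,y)\le t.
\end{equation}
Indeed, Lemma~\ref{lem-growth} and doubling give
$\mu(B(y,s))\le\mu(B(x,s+t))\lesssim V(x)$ and
$V(x)\le\mu(B(y,a+t))\lesssim V(y)\lesssim\mu(B(y,s))$, while the second
comparison is \eqref{eq-Harnack}.

Since all balls have positive and finite measure, $X$ is separable and $\mu$
is $\sigma$-finite, so Tonelli's theorem is available. With $\vint$ denoting
the integral average, it shows together with \eqref{eq-local} that for fixed
$t>0$ and all measurable $f\ge0$,
\begin{equation}\label{eq-Tonelli}
\int_X\vint_{B(z,t)}f\,d\mu\,d\mu_\be(z)
=\int_Xf(w)\int_{B(w,t)}\frac{\rho_\be(z)\,d\mu(z)}{\mu(B(z,t))}\,d\mu(w)
\simeq\int_Xf\,d\mu_\be.
\end{equation}

\section{Global doubling of $\mu_\be$}\label{sect-doubl}

\emph{In this section, small and large balls are defined using
$c=\frac14\min\{1/\eps,R_0\}$.}

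\begin{proof}[Proof of Theorem~\ref{thm-main}\,\textup{(a)}]
Let $B=B_\eps(x,r)$ with $x\in X$. Then $0<\mu_\be(B)<\infty$, by
\eqref{eq-balls} and Corollary~\ref{cor-shadow}. We may assume that
$r\le2/\eps$, since otherwise $B=2B=X$.

If $B$ is small and $s=r/\rho_\eps(x)$, then \eqref{eq-balls} and
\eqref{eq-Harnack} give
\[
\mu_\be(2B)\lesssim\rho_\be(x)\mu(B(x,4s))
\le C_d^3\rho_\be(x)\mu(B(x,\tfrac12s))\lesssim\mu_\be(B).
\]

If $B$ is large, choose $z\in[z_0,x]$ with
$\rho_\eps(z)=\min\{1,\rho_\eps(x)+\frac12\eps r\}$. Then
$\frac12\eps r\le\rho_\eps(z)\lesssim r$, and $d_\eps(x,z)\le\frac12r$ by
\eqref{eq-Lip}. Hence \eqref{eq-balls} shows that
$B\supset B_\eps(z,\frac14r)\supset B(z,r/8\rho_\eps(z))$. The last radius is
bounded from below, so \eqref{eq-local} yields
\[
\rho_\be(z)V(z)\lesssim\mu_\be(B).
\]
By Corollary~\ref{cor-shadow}, it thus suffices to show that
$2B\subset S(z,t)$ for some $t\lesssim1$.

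Let $y\in2B$. Lemma~\ref{lem-hull}, applied to $2B$, gives
$\rho_\eps\lesssim r\simeq\rho_\eps(z)$ on $[z,y]$. In other words, there is a
constant $K\lesssim1$ such that $|w|\ge|z|-K$ for all $w\in[z,y]$. The closed
sets
\[
\{w\in[z,y]:z\in S(w,2\de)\}\quad\text{and}\quad\{w\in[z,y]:y\in S(w,2\de)\}
\]
contain $z$ and $y$, respectively, and they cover $[z,y]$ by
Lemma~\ref{lem-thin}. So they have a common point $w$, and
\[
|z|+d(z,y)=|z|+d(w,z)+d(w,y)\le|y|+2(|z|-|w|)+4\de\le|y|+2K+4\de.
\]
Thus $2B\subset S(z,2K+4\de)$, and $\mu_\be$ is globally doubling on $X_\eps$.

Finally, let $\Bh$ be a ball of radius $r$ in $\clXeps$. Choose $x\in X$ at
distance less than $\frac12r$ from its center and let $B=B_\eps(x,2r)$. Then
\begin{equation}\label{eq-completion}
\tfrac14B\subset\Bh\quad\text{and}\quad
X\cap\La\Bh\subset\La B\subset3\La\Bh\quad\text{for all }\La\ge1.
\end{equation}
Hence
$\mu_\be(2\Bh)\le\mu_\be(2B)\lesssim\mu_\be(\frac14B)\le\mu_\be(\Bh)$.
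\end{proof}

\section{The Poincar\'e inequality for $\mu_\be$}\label{sect-PI}

\emph{In this section, $1\le p<\infty$ and $\mu$ supports a $p$-Poincar\'e
inequality with dilation $\la\ge1$ for balls of radii at most $R_0$. Small and
large balls are defined using $c=\frac{1}{8\la}\min\{1/\eps,R_0\}$, and $u$ is
a bounded measurable function on $X$.}

\medskip

Recall that a Borel function $g\ge0$ on a metric space is an \emph{upper
gradient} of $u$ if $|u(x)-u(y)|\le\int_\ga g\,ds$ whenever $\ga$ is a
rectifiable curve from $x$ to $y$. The \emph{$p$-Poincar\'e inequality} with
dilation $\la$ for a measure $\nu$ on a ball $B$ states that
\[
\vint_B|u-u_{B,\nu}|\,d\nu
\le C_{\rm PI}\diam(B)\biggl(\vint_{\la B}g^p\,d\nu\biggr)^{1/p},
\quad\text{where }u_{B,\nu}=\vint_Bu\,d\nu,
\]
for all bounded measurable $u$ and their upper gradients $g$. It is
\emph{global} if it holds on all balls with the same $C_{\rm PI}$ and $\la$.
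The left-hand side is at most $2\vint_B|u-b|\,d\nu$ for any real number $b$,
so we are free to choose the constant that is subtracted.

We first compare $u$ with its local oscillation
\[
h(w)=\vint_{B(w,3a)}|u(w)-u(v)|\,d\mu(v).
\]
This is a gradient at a fixed scale, of the kind used by Tessera~\cite{Tes}.

\begin{lem}\label{lem-chain}
For every geodesic $[x,y]$ in $X$,
\[
|u(x)-u(y)|\lesssim h(x)+h(y)
+\int_{\{w\,:\,\dist(w,[x,y])<a\}}\frac{h}{V}\,d\mu.
\]
\end{lem}

\begin{proof}
For $0\le j\le n:=\lfloor d(x,y)/a\rfloor$, let $B_j=B(x_j,a)$, where
$x_j\in[x,y]$ and $d(x,x_j)=ja$. Then $x\in B_0$, $y\in B_n$, and no point
lies in more than two of the balls. If $w\in B_j$ and $|i-j|\le1$, then
$B_i\subset B(w,3a)$, and so $|u(w)-u_{B_i,\mu}|\lesssim h(w)$ by
\eqref{eq-local}. Taking $w=x$, taking $w=y$, and averaging over $w\in B_j$,
we obtain $|u(x)-u_{B_0,\mu}|\lesssim h(x)$, $|u(y)-u_{B_n,\mu}|\lesssim h(y)$
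and
\[
|u_{B_j,\mu}-u_{B_{j+1},\mu}|\lesssim\vint_{B_j}h\,d\mu
\simeq\int_{B_j}\frac hV\,d\mu,\quad0\le j<n.
\]
Adding these inequalities proves the lemma.
\end{proof}

The following proposition is the step from local to global.

\begin{prop}\label{prop-key}
Let $B$ be a large ball and let $G_a$ be as in Lemma~\ref{lem-hull}. Then
\[
\int_B|u-u_{B,\mu_\be}|\,d\mu_\be\lesssim\int_{G_a}h\,d\mu_\be.
\]
\end{prop}

\begin{proof}
Write $S_w=S(w,2\de+2a)$. By Lemmas~\ref{lem-chain} and~\ref{lem-thin}, all
$x,y\in B$ satisfy
\[
|u(x)-u(y)|\lesssim F(x)+F(y),\quad\text{where }
F(x)=h(x)+\int_{G_a}\chi_{S_w}(x)\frac{h(w)}{V(w)}\,d\mu(w).
\]
Average over $y\in B$ and integrate over $x\in B$, both with respect to
$\mu_\be$. Since $B\subset G_a$, Tonelli's theorem and
Corollary~\ref{cor-shadow} give
\[
\int_B|u-u_{B,\mu_\be}|\,d\mu_\be\lesssim\int_BF\,d\mu_\be
\le\int_Bh\,d\mu_\be+\int_{G_a}\frac{\mu_\be(S_w)}{V(w)}h(w)\,d\mu(w)
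\lesssim\int_{G_a}h\,d\mu_\be.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}\,\textup{(b)}]
Let $g$ be an upper gradient of $u$ in $X_\eps$. By the definition of
$d_\eps$, arc length in $X_\eps$ satisfies $ds_\eps\le\rho_\eps\,ds$ along
every rectifiable curve in $X$. Hence $\rho_\eps g$ is an upper gradient of
$u$ in $X$. We claim that every ball $B=B_\eps(x,r)$, $x\in X$, satisfies
\begin{equation}\label{eq-PI}
\vint_B|u-u_{B,\mu_\be}|\,d\mu_\be
\lesssim r\biggl(\vint_{\La B}g^p\,d\mu_\be\biggr)^{1/p}
\end{equation}
with $1\le\La\lesssim1$. By part~(a) we can always increase $\La$, so small
and large balls may be treated separately.

If $B$ is small, let $B'=B(x,2r/\rho_\eps(x))$. By \eqref{eq-balls},
$B\subset B'\subset\la B'\subset4\la B$, and these balls have comparable
$\mu_\be$-measures by part~(a). The radius of $\la B'$ is at most $R_0$, so
$\rho_\eps\simeq\rho_\eps(x)$ and $\rho_\be\simeq\rho_\be(x)$ on $\la B'$. The
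Poincar\'e inequality on $B'$ now gives \eqref{eq-PI}, since
\begin{align*}
\vint_B|u-u_{B',\mu}|\,d\mu_\be&\lesssim\vint_{B'}|u-u_{B',\mu}|\,d\mu\\
&\lesssim\frac{r}{\rho_\eps(x)}
 \biggl(\vint_{\la B'}(\rho_\eps g)^p\,d\mu\biggr)^{1/p}
\lesssim r\biggl(\vint_{4\la B}g^p\,d\mu_\be\biggr)^{1/p}.
\end{align*}

If $B$ is large, take $\La$ from Lemma~\ref{lem-hull} with $t=2a+\la R_0$. Let
$z\in G_{2a}$ and $B_z=B(z,R_0)$. Then $\la B_z\subset\La B$, where
$\rho_\eps\lesssim r$. Moreover, $B(w,3a)\subset B_z$ for all $w\in B(z,a)$.
Thus \eqref{eq-local} and the Poincar\'e inequality on $B_z$ give
\[
\vint_{B(z,a)}h\,d\mu
\lesssim\vint_{B_z}\vint_{B_z}|u(w)-u(v)|\,d\mu(v)\,d\mu(w)
\lesssim r\biggl(\vint_{\la B_z}g^p\chi_{\La B}\,d\mu\biggr)^{1/p}.
\]
We use \eqref{eq-Tonelli} with $f=h\chi_{G_a}$, then this estimate and
H\"older's inequality, and then \eqref{eq-Tonelli} with $f=g^p\chi_{\La B}$,
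to obtain
\begin{align*}
\int_{G_a}h\,d\mu_\be
&\lesssim\int_{G_{2a}}\vint_{B(z,a)}h\,d\mu\,d\mu_\be(z)\\
&\lesssim r\mu_\be(\La B)^{1-1/p}
\biggl(\int_X\vint_{\la B_z}g^p\chi_{\La B}\,d\mu\,d\mu_\be(z)\biggr)^{1/p}
\simeq r\mu_\be(\La B)\biggl(\vint_{\La B}g^p\,d\mu_\be\biggr)^{1/p}.
\end{align*}
As $\mu_\be(\La B)\simeq\mu_\be(B)$, Proposition~\ref{prop-key} yields
\eqref{eq-PI}.

An upper gradient in $\clXeps$ restricts to an upper gradient in $X_\eps$, and
$\mu_\be$ is carried by $X$. So by \eqref{eq-completion} and part~(a),
inequality \eqref{eq-PI} also holds for all balls in $\clXeps$, with $3\La$ in
place of $\La$.

It remains to replace $r$ by the diameter of the ball. Both $X_\eps$ and
$\clXeps$ are connected. Hence a ball of radius $r$ either has diameter at
least $r$ or is the whole space. In the latter case we apply \eqref{eq-PI}
with $r$ equal to twice the diameter.
\end{proof}

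\begin{remark}
The condition $\be>\be_1$ was used only in Corollary~\ref{cor-shadow}. If
$\mu(B(x,t))\le Ce^{\kappa t}V(x)$ for all $x\in X$ and $t>0$, then the same
proof works for every $\be>\kappa$, with constants depending also on $C$ and
$\kappa$. For the regular $K$-ary tree with length measure, $K\ge2$, this
gives the sharp range $\be>\log K$ found by
Bj\"orn--Bj\"orn--Gill--Shanmugalingam~\cite{BBGS}. As observed
in~\cite[Example~4.4]{BBS}, this tree rules out any factor less than $1$ in
place of $\frac{12}{5}$. We do not know the optimal factor.
\end{remark}

\end{document}
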